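\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Surf}{\mathbf{S}}
\newcommand{\Mark}{\mathbf{M}}
\newcommand{\SM}{(\Surf,\Mark)}
\newcommand{\DT}{\Delta^{\bowtie}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cluster complexes of triangulated surfaces]
{Cluster complexes of triangulated surfaces:\\ a short proof}
\author{Claude}
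\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 13F60, Secondary 05E45, 57K20.}

\keywords{Cluster algebra, cluster complex, tagged arc, Ptolemy relation,
frieze, Laurent phenomenon}

\begin{abstract}
We give a short proof of the theorem of Fomin, Shapiro, and Thurston
that identifies the cluster complex of a cluster algebra of a marked
surface with the complex of tagged arcs. The proof allows arbitrary
coefficients and includes closed surfaces with two punctures. Apart from
classical facts about ideal triangulations, it uses only the Laurent
phenomenon.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generators of a cluster algebra~\cite{ca1} are produced by a
recursion, and it is usually hard to tell when two runs of the recursion
arrive at the same generator. For cluster algebras that come from
surfaces, topology answers this question. These algebras were introduced
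by M.~Gekhtman, M.~Shapiro, and A.~Vainshtein~\cite{gsv-wp} and by
V.~Fock and A.~Goncharov~\cite{fg}, building on R.~Penner's
lambda lengths~\cite{penner}. The answer is due to S.~Fomin, M.~Shapiro,
and D.~Thurston \cite[Theorem~7.11]{fst}: cluster variables correspond
to \emph{tagged arcs}, and seeds to \emph{tagged triangulations}.

The original proof has two substantial parts. One shows that squares and
pentagons generate the fundamental group of the graph of tagged flips.
This is false for closed surfaces with two punctures, which are
therefore left out in~\cite{fst}. The other shows, one type of flip at
a time, that certain intersection numbers obey the recurrence for
denominator vectors. Fomin and Thurston~\cite{ft} gave a second proof,
valid for all surfaces, in which cluster variables are lambda lengths.
To accommodate coefficients, they open the punctures into geodesic
boundary components and rescale by tropical lambda lengths of
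laminations.

The proof presented here needs none of this apparatus. It rests on three
observations.
\begin{itemize}
\item
\emph{One computation in an exterior square handles all flips}, with or
without self-folded triangles. It yields the matrix mutation rule, and
it turns the Ptolemy relation into the exchange relation
[Lemma~\ref{lem:flip}].
\item
\emph{Giving length $1$ to the arcs of a triangulation makes every tagged
arc outside it longer than~$1$.} Hence different tagged arcs have
different cluster variables [Lemma~\ref{lem:lengths}].
\item
\emph{Whether two cluster variables are equal does not depend on the
coefficients}, and this follows in a few lines from the Laurent
phenomenon [Proposition~\ref{pr:coefficients}].
\end{itemize}
We obtain the main theorem of~\cite{fst} (Theorem~\ref{th:main} below)
together with its structural consequences \cite[Theorem~5.6]{fst}
(Corollary~\ref{cor:structure}). No result of \cite{fst} or~\cite{ft} is
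assumed. The further results of~\cite{fst}, on denominators, homotopy
types, and growth, are not treated.

\smallskip

The ingredients have a history. Our lengths of tagged arcs are the lambda
lengths of \cite{penner} and \cite[Chapters~7--8]{ft}, constructed here
from $2\times2$ determinants as in \cite[Section~12.2]{ca2}. Passing to a
polygon in the universal cover is a familiar device; see,
e.g.,~\cite{st}. The exterior form is a formal version of the
Weil--Petersson form of~\cite{gsv-wp,fg}. Setting the lengths of a
triangulation equal to~$1$ produces the friezes of J.~Conway and
H.~Coxeter~\cite{cc}. Their analogues on punctured surfaces, including the
role of the valence of a puncture, are studied by A.~Felikson and
P.~Tumarkin~\cite{fet}, who take the tagged arc model as given.

The statement of Proposition~\ref{pr:coefficients} is due to P.~Cao and
F.~Li \cite[Proposition~6.1]{cl-pairs}, who derive it from the theory of
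principal coefficients. That the exchange graph is independent of the
coefficients was shown in~\cite{cklp} using categorification,
in~\cite{cl-formula} using denominator matrices, and in~\cite{nakanishi}
using positivity and sign-coherence. Our direct argument is closest in
spirit to~\cite{cl-formula} and to~\cite{gsv-exchange}, where one already
finds the idea of applying the Laurent phenomenon in both directions.

\smallskip

Sections~\ref{sec:surfaces} and~\ref{sec:cluster} fix the terminology and
list everything that we quote. Section~\ref{sec:tagged} states the
results, and Section~\ref{sec:proofs} proves them.

\section{Marked surfaces and ideal triangulations}
\label{sec:surfaces}

\begin{definition}[\emph{Marked surfaces, arcs}]
Let $\Surf$ be a compact connected oriented surface, and let
$\Mark\subset\Surf$ be a finite nonempty set that meets every boundary
component. Interior points of $\Mark$ are \emph{punctures}. As
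in~\cite{fst}, we exclude spheres with at most three punctures,
unpunctured disks with at most three marked points, and the
once-punctured monogon.

An \emph{arc} is an isotopy class of simple curves that join two points
of~$\Mark$, possibly equal, and otherwise avoid $\Mark\cup\partial\Surf$.
It may not be contractible or isotopic to a boundary segment. Arcs and
boundary segments are both called \emph{edges}. Two arcs are
\emph{compatible} if they can be drawn without crossing, and a maximal
set of compatible arcs is an \emph{ideal triangulation}.
\end{definition}

\begin{definition}[\emph{Nooses}]
A \emph{noose} is an arc that cuts out a once-punctured monogon. The
monogon is unique, because $\SM$ is not a thrice-punctured sphere. Its
puncture is the \emph{center} of the noose, and the only arc inside it is
the \emph{radius}. Conversely, an arc joining a puncture $q$ to another
marked point is the radius of a unique noose with center~$q$.
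\end{definition}

We use the following classical facts; see \cite{hatcher,penner-book}.
\begin{itemize}
\item[(F1)]
Pairwise compatible arcs can be drawn simultaneously without crossings.
All ideal triangulations $T$ have the same number $n$ of arcs, and they
cut $\Surf$ into triangles. If two sides of a triangle coincide, it is
\emph{self-folded}: its sides are a noose and, twice, the radius. If
$e\in T$ is not the radius of a noose of~$T$, then $e$ is a diagonal of a
quadrilateral made of two triangles. In that case $T\setminus\{e\}$ lies
in exactly one other ideal triangulation, obtained by a \emph{flip} to
the other diagonal.
\item[(F2)]
Any two ideal triangulations are joined by a sequence of flips. If they
share an arc, the flips can be chosen to keep it. (For the second
sentence, apply the first to the surface cut along that arc.)
\item[(F3)]
The universal cover of $\Surf\setminus\Mark$ is an ideal polygon, in
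general infinite. Its vertex set $V$ consists of the lifts of marked
points, and carries a cyclic order preserved by the deck group~$G$. Each
edge lifts to a $G$-orbit of pairs of distinct vertices, and is determined
by this orbit. An ideal triangulation $T$ lifts to a triangulation
$\widetilde T$ of the polygon, and each finite subset of $V$ lies in a
finite polygon made of triangles of~$\widetilde T$. The stabilizer of a
lift of a puncture is generated by one turn around that puncture.
\end{itemize}

\begin{definition}[\emph{Signed adjacency matrix}]
\label{def:B}
For $i\in T$, let $\pi(i)$ be the noose of $T$ with radius~$i$ if there
is one, and let $\pi(i)=i$ otherwise. The matrix
$B(T)=(b_{ij})_{i,j\in T}$ is a sum over the triangles that are not
self-folded. A triangle adds $1$ to $b_{ij}$ and $-1$ to $b_{ji}$ whenever
$\pi(i)$ and $\pi(j)$ are sides of it and $\pi(j)$ comes right after
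$\pi(i)$ clockwise.
\end{definition}

\section{Cluster algebras and their complexes}
\label{sec:cluster}

Let $(\PP,\oplus,\cdot)$ be a semifield. The group $\PP$ is
torsion-free~\cite{ca1}. So $\ZZ\PP$ is a union of Laurent polynomial
rings over~$\ZZ$; it is a domain, and its units are the elements $\pm p$
with $p\in\PP$. We write $[b]_+=\max(b,0)$.

\begin{definition}[\emph{Seeds and mutations} \cite{ca1,ca2}]
A \emph{seed} consists of a \emph{cluster} $x_1,\dots,x_n$ of
algebraically independent generators of a field over the fraction field
of~$\ZZ\PP$, \emph{coefficients} $p_i^\pm\in\PP$ with
$p_i^+\oplus p_i^-=1$, and a skew-symmetric integer matrix $B=(b_{ij})$.
The \emph{mutation} $\mu_k$ replaces $x_k$ by the element $x_k'$ given by
\begin{equation}
\label{eq:exchange}
x_kx_k'=p_k^+\prod_i x_i^{[b_{ik}]_+}+p_k^-\prod_i x_i^{[-b_{ik}]_+}.
\end{equation}
It swaps $p_k^+$ and $p_k^-$. For $i\ne k$, it multiplies the ratio
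$p_i^+/p_i^-$, which determines $p_i^\pm$, by
$(p_k^+)^{[b_{ki}]_+}(p_k^-)^{-[-b_{ki}]_+}$. Finally, it negates row and
column $k$ of~$B$, and replaces the other entries by
\begin{equation}
\label{eq:matrix}
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+\,.
\end{equation}
\end{definition}

Let $\TT_n$ be the $n$-regular tree, with the edges at each vertex
labeled $1,\dots,n$. Iterated mutation attaches to each $t\in\TT_n$ a seed
$\Sigma_t$, with cluster $(x_{1;t},\dots,x_{n;t})$ and matrix~$B_t$. The
\emph{cluster variables} $x_{i;t}$ generate a \emph{cluster
algebra}~$\Acal$. The \emph{cluster complex} of $\Acal$ has the cluster
variables as vertices and the clusters as maximal simplices. The
\emph{exchange graph} has the seeds, up to relabeling, as vertices and the
mutations as edges.

We quote one theorem about cluster algebras.

\begin{theorem}[Laurent phenomenon {\cite[Theorem~3.1]{ca1}}]
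\label{th:laurent}
For each $t\in\TT_n$, all cluster variables belong to
$\ZZ\PP[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}]$.
\end{theorem}

\section{Tagged arcs and the main theorem}
\label{sec:tagged}

\begin{definition}[\emph{Tagged arc complex} \cite{fst}]
A \emph{tagged arc} $\gamma$ is an arc $\gamma^\circ$ other than a noose,
with a tag $+$ (\emph{plain}) or $-$ (\emph{notched}) at each end. Ends on
the boundary are plain, and the two ends of a loop have equal tags.
Tagged arcs $\alpha$ and $\beta$ are \emph{compatible} in two cases:
\begin{itemize}
\item
$\alpha^\circ\ne\beta^\circ$, these arcs are compatible, and the tags
agree at every common endpoint;
\item
$\alpha^\circ=\beta^\circ$, and the tags agree at one end at least.
\end{itemize}
The simplices of the \emph{tagged arc complex} $\DT$ are the sets of
pairwise compatible tagged arcs. The maximal ones are called
\emph{tagged triangulations}.
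\end{definition}

\begin{proposition}
\label{pr:pseudo}
Every tagged triangulation has $n$ elements, and every simplex with $n-1$
elements lies in exactly two tagged triangulations.
\end{proposition}

Passing from one of these two to the other is again called a \emph{flip}.
Tagged triangulations and their flips form the \emph{dual graph}
of~$\DT$.

\begin{proposition}
\label{pr:connected}
The dual graph of $\DT$ is connected, unless $\Mark$ is a single puncture.
In that case $\DT$ and its dual graph have two isomorphic components, one
plain and one notched. In all cases, the tagged triangulations containing
a given tagged arc span a connected subgraph.
\end{proposition}

Let $\Delta$ denote the plain component of $\DT$ if $\Mark$ is a single
puncture, and let $\Delta=\DT$ otherwise.

\begin{theorem}
\label{th:main}
Let $\Acal$ be a cluster algebra over any semifield, one of whose seeds
has the matrix $B(T_0)$ of an ideal triangulation $T_0$ of~$\SM$. Then
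there is a bijection $\gamma\mapsto x[\gamma]$ from the vertices of
$\Delta$ to the cluster variables of~$\Acal$ which identifies $\Delta$
with the cluster complex, and the dual graph of $\Delta$ with the exchange
graph. In particular, each seed is determined by its cluster.
\end{theorem}

The definition of $\DT$ and Proposition~\ref{pr:connected} then give the
following.

\begin{corollary}
\label{cor:structure}
The cluster complex and the exchange graph of $\Acal$ depend only
on~$\SM$. Cluster variables that pairwise share a cluster all lie in one
cluster. The seeds containing a given cluster variable span a connected
subgraph of the exchange graph.
\end{corollary}

\section{Proofs}
\label{sec:proofs}

\subsection{From tagged arcs to ordinary arcs}

The dictionary in this subsection is that of \cite[Section~9]{fst}; we
include the proofs.

\begin{definition}[\emph{Sign functions}]
A \emph{sign function} is a map $\eps\colon\Mark\to\{+,-\}$ that equals
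$+$ on the boundary. If the arc $s$ is not a noose, let $\tau_\eps(s)$ be
$s$ tagged according to~$\eps$. If $s$ is a noose, let $\tau_\eps(s)$ be
its radius, tagged by $-\eps$ at the center and by $\eps$ at the other
end. The map $\tau_\eps$ is injective. We write $\tau_+$ when $\eps$ is
identically~$+$. We say that $\eps$ \emph{fits} a simplex $C$ of $\DT$ if,
at each puncture $q$ reached by~$C$, some member of $C$ has the
tag~$\eps(q)$. Clearly every simplex admits such an~$\eps$.
\end{definition}

\begin{lemma}
\label{lem:dictionary}
\textup{(a)} The map $\tau_\eps$ takes compatible arcs to compatible
tagged arcs.

\textup{(b)} For each simplex $C$ there is a set $C^\circ$ of compatible
arcs, containing the radius of each of its nooses, such that
$C=\tau_\eps(C^\circ)$ for every $\eps$ that fits~$C$.
\end{lemma}

\begin{proof}
(a) This is clear for two arcs that are not nooses, and for a noose and
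its radius. Any other arc compatible with a noose lies outside its
monogon, and so does its own monogon if it has one. The two resulting
tagged arcs therefore lie on different compatible arcs, and no common
endpoint is the center of a noose in the pair. So their tags at common
endpoints are given by~$\eps$.

(b) Call a puncture $q$ \emph{mixed} if some $\alpha,\beta\in C$ have
different tags at~$q$. Then $\alpha$ and $\beta$ lie on the same
arc~$r_q$, and they agree at its other endpoint $a\neq q$. Any member of
$C$ that reaches $q$ disagrees there with $\alpha$ or with~$\beta$. It
thus lies on $r_q$ and agrees with them at~$a$, so it is $\alpha$
or~$\beta$. Hence exactly two members of $C$ reach a mixed puncture, and
they disagree there. In particular, $a$ is not mixed.

Let $C^\circ$ consist of the arcs $\gamma^\circ$ for $\gamma\in C$ and,
for each mixed~$q$, the noose with center $q$ and radius~$r_q$. Drawn
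close to their radii, these nooses cross nothing. If $\eps$ fits~$C$, it
prescribes all tags at unmixed points, so $C=\tau_\eps(C^\circ)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:pseudo}]
By Lemma~\ref{lem:dictionary}, the tagged triangulations are exactly the
sets $\tau_\eps(T)$, with $T$ an ideal triangulation. So they have $n$
elements.

Let $C$ have $n-1$ elements, and let $\eps$ fit~$C$. Then
$C^\circ=T\setminus\{e\}$ for some $T$ and~$e$. As $C^\circ$ contains the
radii of its nooses, $e$ can be flipped, so $C^\circ$ lies in exactly two
ideal triangulations $T$ and~$T'$. The endpoints of $e$ are vertices of
its quadrilateral, so $C^\circ$ reaches every puncture, and so does~$C$.
Consequently $\eps$ fits every tagged triangulation $D\supset C$. Then
$D=\tau_\eps(D^\circ)$ with $D^\circ\supset C^\circ$, so $D$ is
$\tau_\eps(T)$ or~$\tau_\eps(T')$.
\end{proof}

The proof also shows that \emph{every flip of tagged triangulations is the
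image, under some~$\tau_\eps$, of a flip of ideal triangulations.}

\begin{proof}[Proof of Proposition~\ref{pr:connected}]
For fixed~$\eps$, the sets $\tau_\eps(T)$ are joined by flips, by~(F2).
If $\eps$ and $\eps'$ differ only at~$q$, and $T$ contains a noose with
center~$q$, then $\tau_\eps(T)=\tau_{\eps'}(T)$. Such a $T$ exists unless
$\Mark=\{q\}$. If $\Mark=\{q\}$, all arcs are loops at~$q$, and no plain
arc is compatible with a notched one. This proves the first two claims.

Given two tagged triangulations containing~$\gamma$, fit them with sign
functions that agree with $\gamma$ at its endpoints. Now repeat the
argument, using only ideal triangulations that contain~$\gamma^\circ$.
Signs need to be changed only at punctures $q$ not on~$\gamma$. Such a $q$
is the center of a noose compatible with~$\gamma^\circ$: take a radius
that runs from $q$ to an endpoint of $\gamma$ without crossing~$\gamma$.
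\end{proof}

\subsection{Flips and mutations}

Let $L$ be the free abelian group on the set of tagged arcs. Given~$\eps$,
define the class $[s]\in L$ of an edge $s$ by
\[
[s]=\begin{cases}
0 & \text{if $s$ is a boundary segment;}\\
\tau_\eps(s)+\tau_\eps(r) & \text{if $s$ is a noose with radius $r$;}\\
\tau_\eps(s) & \text{otherwise.}
\end{cases}
\]
For a tagged triangulation $D=\tau_\eps(T)$, put
\[
\omega(D)=\sum\bigl([s]\wedge[s']+[s']\wedge[s'']+[s'']\wedge[s]\bigr)
\in\Lambda^2L,
\]
summed over the triangles of~$T$, with sides $s,s',s''$ in clockwise
order. Self-folded triangles contribute~$0$. The tagged triangulation $D$
determines $T=D^\circ$, and it determines $\eps$ except at the centers of
the nooses of~$T$. The signs at these centers affect only the classes of
the radii. So $\omega(D)$ depends only on~$D$.

Define the skew-symmetric matrix $B(D)=(b_{\alpha\beta})_{\alpha,\beta\in D}$
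by $\omega(D)=\sum_{\alpha<\beta}b_{\alpha\beta}\,\alpha\wedge\beta$, for
any ordering of~$D$. Comparing with Definition~\ref{def:B}, we see that
$B(D)$ is $B(T)$, relabeled by~$\tau_\eps$.

Now let $T'$ be obtained from $T$ by flipping $e$ to~$f$ in a
quadrilateral $Q$. List its sides clockwise as $s_1,s_2,s_3,s_4$, so that
$e$ separates $s_1,s_2$ from $s_3,s_4$. Put $D=\tau_\eps(T)$,
$D'=\tau_\eps(T')$, $\gamma=\tau_\eps(e)$, $\gamma'=\tau_\eps(f)$, and
\[
w^\pm=\sum_{\beta\in D}[\pm b_{\gamma\beta}]_+\,\beta,\qquad w=w^+-w^-.
\]

\begin{lemma}
\label{lem:flip}
We have $B(D')=\mu_\gamma(B(D))$. Moreover, for some $m\in L$,
\begin{equation}
\label{eq:common}
[e]+[f]=\gamma+\gamma'+m,\qquad
[s_1]+[s_3]=w^++m,\qquad
[s_2]+[s_4]=w^-+m.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=[s_1]+[s_3]$ and $v=[s_2]+[s_4]$. If $\eta$ is the contribution of
the triangles outside~$Q$, then
\begin{equation}
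\label{eq:omega}
\begin{aligned}
\omega(D)&=\eta+[s_1]\wedge[s_2]+[s_3]\wedge[s_4]+[e]\wedge(u-v),\\
\omega(D')&=\eta+[s_2]\wedge[s_3]+[s_4]\wedge[s_1]-[f]\wedge(u-v).
\end{aligned}
\end{equation}
Since $e$ is not the radius of a noose of~$T$, the generator $\gamma$
enters the first line only through~$[e]$. Likewise, $\gamma'$ enters the
second only through~$[f]$. Hence $w=u-v$, and
\[
\omega(D)=\gamma\wedge w+\omega_0,\qquad
\omega(D')=-\gamma'\wedge w+\omega_0',
\]
where $\omega_0$ and $\omega_0'$ involve neither $\gamma$ nor~$\gamma'$.

Define $m=[e]+[f]-\gamma-\gamma'$. Two consecutive sides of $Q$ are the
same arc $r$ exactly when $e$ or $f$ is a noose with radius~$r$. This
happens for at most one pair of sides: otherwise one arc would occupy
three sides, or $\SM$ would be a thrice-punctured sphere. So $m=[r]$ if
there is such a pair, and $m=0$ if there is none.

The classes of two different edges of $T$ share a generator only if the
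edges are a noose and its radius. These cannot both be sides of~$Q$: if
the radius is a side, then its self-folded triangle is half of~$Q$, and
the noose is the diagonal~$e$. Each of $s_1,s_3$ is consecutive to each of
$s_2,s_4$, so it follows that $u-m$ and $v-m$ are nonnegative with
disjoint supports. Their difference is~$w$. Therefore $u-m=w^+$ and
$v-m=w^-$, which is~\eqref{eq:common}.

Subtracting the two lines of~\eqref{eq:omega}, and using
$u\wedge v=-u\wedge w$, we get
\[
\omega(D)-\omega(D')=u\wedge v+([e]+[f])\wedge w
=(\gamma+\gamma'-w^+)\wedge w.
\]
Thus $\omega_0'=\omega_0+w^+\wedge w=\omega_0+w^-\wedge w^+$. Written out
in coordinates, this is~\eqref{eq:matrix}.
\end{proof}

\begin{example}
Let $e$ and $r$ join the puncture of a once-punctured digon to its two
vertices. Then $f$ is the noose with radius~$r$, and $m=[r]$. The elements
$w^\pm$ are the classes of the two sides of the digon.
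\end{example}

\subsection{Lengths of tagged arcs}

A \emph{Ptolemy function} on a cyclically ordered set assigns a positive
real number $\lambda(a,b)=\lambda(b,a)$ to each pair of distinct points,
so that
\begin{equation}
\label{eq:ptolemy}
\lambda(a,c)\lambda(b,d)=\lambda(a,b)\lambda(c,d)+\lambda(b,c)\lambda(d,a)
\end{equation}
whenever $a,b,c,d$ are in cyclic order.

\begin{lemma}
\label{lem:polygon}
Positive numbers placed on the edges of a finite triangulated polygon,
sides included, extend uniquely to a Ptolemy function on its vertices. If
all these numbers are~$1$, then every other diagonal gets a value of at
least~$2$.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,N$ in cyclic order. We find vectors
$\xi_i\in\RR^2$ such that the numbers $\lambda(i,j)=\det(\xi_i,\xi_j)$,
for $i<j$, are positive and extend the given ones. Then
\eqref{eq:ptolemy} is the Pl\"ucker relation. The case $N=2$, a single
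edge, is trivial. For $N\ge3$, the triangulation has a triangle
$(k-1,k,k+1)$ with $1<k<N$. Remove the vertex~$k$, apply induction, and set
\[
\xi_k=\frac{\lambda(k,k+1)\,\xi_{k-1}+\lambda(k-1,k)\,\xi_{k+1}}
{\lambda(k-1,k+1)}\,.
\]
The two sides at $k$ get the right values, and for $j\ne k,k\pm1$,
\[
\lambda(j,k)=\frac{\lambda(k,k+1)\lambda(j,k-1)+\lambda(k-1,k)\lambda(j,k+1)}
{\lambda(k-1,k+1)}>0.
\]
This formula is forced by~\eqref{eq:ptolemy}, which gives uniqueness. If
all the given numbers are~$1$, it reads
$\lambda(j,k)=\lambda(j,k-1)+\lambda(j,k+1)\ge2$.
\end{proof}

A \emph{length function} is a $G$-invariant Ptolemy function $\lambda$
on~$V$ that equals $1$ on the lifts of boundary segments. It gives a value
$\lambda(s)$ to every edge~$s$. By Lemma~\ref{lem:polygon} and~(F3),
\emph{any positive values on the arcs of an ideal triangulation extend to
a unique length function}; the $G$-invariance follows from uniqueness.

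Let $z\in V$ be a lift of a puncture~$q$, and let $g$ generate its
stabilizer. For $a,b\in V\setminus\{z\}$, put
\[
\delta(a,b)=\frac{\lambda(a,b)}{\lambda(z,a)\lambda(z,b)}\,.
\]
By~\eqref{eq:ptolemy}, $\delta(a,c)=\delta(a,b)+\delta(b,c)$ whenever
$z,a,b,c$ are in cyclic order. So $\delta$ is the distance for an
order-preserving embedding of $V\setminus\{z\}$ into~$\RR$. As $g$
preserves both order and distance, it acts by a translation. Let $h_q$ be
the length of this translation. Going once around $z$ in $\widetilde T$,
we find, for any ideal triangulation~$T$,
\begin{equation}
\label{eq:h}
h_q=\sum_{\text{corners of $T$ at $q$}}\frac{\lambda(s'')}{\lambda(s)\lambda(s')}\,,
\end{equation}
where $s,s'$ are the sides of the corner and $s''$ is the opposite side.
In particular,
\begin{equation}
\label{eq:noose}
\lambda(\ell)=h_q\,\lambda(r)^2
\quad\text{for a noose $\ell$ with center $q$ and radius $r$.}
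\end{equation}

Define the length $x_\lambda(\gamma)$ of a tagged arc to be
$\lambda(\gamma^\circ)$ multiplied by one factor $h_q$ for each notched
end, where $q$ is the puncture at that end. Extend $x_\lambda$ to a
homomorphism from $L$ to the multiplicative group~$\RR_{>0}$.

\begin{lemma}
\label{lem:lengths}
\textup{(a)} For every flip of tagged triangulations, in the notation of
Lemma~\ref{lem:flip},
\[
x_\lambda(\gamma)\,x_\lambda(\gamma')=x_\lambda(w^+)+x_\lambda(w^-).
\]

\textup{(b)} For any ideal triangulation~$T$, the values of $x_\lambda$ on
$\tau_+(T)$ can be prescribed arbitrarily in~$\RR_{>0}$.

\textup{(c)} If $\lambda=1$ on~$T$, then $x_\lambda(\gamma)=1$ if and only
if $\gamma\in\tau_+(T)$.
\end{lemma}

\begin{proof}
(a) For $a\in\Mark$, put $\rho_a=h_a$ if $\eps(a)=-$, and $\rho_a=1$
otherwise. For each edge $s$ with endpoints $a$ and~$b$, we have
$x_\lambda([s])=\rho_a\rho_b\,\lambda(s)$. For a noose this
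is~\eqref{eq:noose}, and for other edges it is the definition. Multiply
the Ptolemy relation for a lift of $Q$ by the four factors $\rho_a$ at its
vertices. The result is
\[
x_\lambda([e]+[f])=x_\lambda([s_1]+[s_3])+x_\lambda([s_2]+[s_4]).
\]
Now substitute~\eqref{eq:common} and cancel $x_\lambda(m)$.

(b) By~\eqref{eq:noose}, $x_\lambda(\tau_+(s))$ equals
$\lambda(s)/\lambda(r)$ if $s$ is a noose with radius~$r$. It equals
$\lambda(s)$ otherwise. These equations can be solved for the values of
$\lambda$ on~$T$.

(c) The formulas in~(b) show that $x_\lambda=1$ on $\tau_+(T)$. For the
converse, Lemma~\ref{lem:polygon} gives $\lambda(\gamma^\circ)\geq2$
unless $\gamma^\circ\in T$, and \eqref{eq:h} says that $h_q$ is the number
of corners of $T$ at~$q$. So $x_\lambda(\gamma)=1$ forces
$\gamma^\circ\in T$, with notches only at punctures that have a single
corner. Such a puncture is the center of a noose of~$T$. Only the radius
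reaches it, and the other endpoint of the radius has several corners.
Hence $\gamma$ is either a plain arc of $T$ or the image under $\tau_+$ of
a noose of~$T$.
\end{proof}

\subsection{Removing the coefficients}

In this subsection, $\Acal$ may be any cluster algebra. Let
$\bar x_{i;t}$ be the cluster variables obtained from the same matrices
$B_t$ over the one-element semifield, so that all coefficients
in~\eqref{eq:exchange} are~$1$.

\begin{proposition}
\label{pr:coefficients}
We have $x_{j;t'}=x_{i;t}$ if and only if $\bar x_{j;t'}=\bar x_{i;t}$.
\end{proposition}

\begin{proof}
Write $x_k=x_{k;t}$ and $R=\ZZ\PP[x_1^{\pm1},\dots,x_n^{\pm1}]$. Let
$A\mapsto\bar A$ be the ring homomorphism on $R$ that sends $\PP$ to $1$
and $x_k$ to $\bar x_{k;t}$. All cluster variables lie in $R$ by
Theorem~\ref{th:laurent}. By induction on~\eqref{eq:exchange}, the
homomorphism takes $x_{j;t'}$ to $\bar x_{j;t'}$. This proves ``only if.''

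Let $R_+\subset R$ be the set of nonempty sums of terms
$p\,x_1^{a_1}\cdots x_n^{a_n}$ with $p\in\PP$. Define
$\varphi\colon R_+\to\PP$ by replacing each $x_k$ by~$1$ and $+$
by~$\oplus$. This map respects sums and products. Call a fraction
$A_1/A_2$ \emph{balanced} if $A_1,A_2\in R_+$ and
$\varphi(A_1)=\varphi(A_2)$. Products and quotients of balanced fractions
are balanced. So is $p^+y+p^-y'$, if $y$ and $y'$ are balanced and
$p^+\oplus p^-=1$. By~\eqref{eq:exchange}, every cluster variable is thus
a balanced fraction.

Suppose that $\bar x_{j;t'}=\bar x_{i;t}$, and write
$y=x_{j;t'}/x_{i;t}\in R$ as a balanced fraction $A_1/A_2$. Then
$\bar y=1$, so $\bar A_1=\bar A_2$. No terms cancel in passing from an
element of $R_+$ to its image, so $A_1$ and $A_2$ involve the same
monomials in $x_1,\dots,x_n$. Comparing the highest and the lowest degrees
of each $x_k$ in $A_1=yA_2$, we conclude that $y\in\ZZ\PP$.

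Interchanging the roles of $t$ and $t'$ gives $y^{-1}\in\ZZ\PP$. So
$y=\pm p$ with $p\in\PP$, and the sign is $+$ because $\bar y=1$. Finally,
$A_1=pA_2$ gives $\varphi(A_1)=p\,\varphi(A_2)$, so $p=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Attach $\tau_+(T_0)$ to the vertex of $\TT_n$ that carries the given seed.
Flipping along the edges of the tree, we attach to each $t\in\TT_n$ a
labeled tagged triangulation $D_t=(\gamma_{1;t},\dots,\gamma_{n;t})$. By
Lemma~\ref{lem:flip}, $B(D_t)=B_t$. By Proposition~\ref{pr:connected},
the $D_t$ are exactly the maximal simplices of~$\Delta$. We claim that
\begin{equation}
\label{eq:claim}
\gamma_{j;t'}=\gamma_{i;t}\quad\Longleftrightarrow\quad x_{j;t'}=x_{i;t}\,.
\end{equation}

By Proposition~\ref{pr:coefficients}, it suffices to prove this when
$\PP=\{1\}$. Multiplying all tags by a fixed sign function is an
automorphism of $\DT$ that preserves the matrices $B(D)$. So, for a
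given~$t$, we may assume that $D_t=\tau_+(T)$. Write
$x_{j;t'}=X(x_{1;t},\dots,x_{n;t})$, where $X$ is a subtraction-free
rational function. Applying Lemma~\ref{lem:lengths}(a) along the path from
$t$ to~$t'$, we obtain
\[
x_\lambda(\gamma_{j;t'})
=X\bigl(x_\lambda(\gamma_{1;t}),\dots,x_\lambda(\gamma_{n;t})\bigr)
\]
for every length function~$\lambda$.

If $\gamma_{j;t'}=\gamma_{i;t}$, then by Lemma~\ref{lem:lengths}(b) the
function $X$ equals the $i$th coordinate on all of $\RR_{>0}^n$. Hence
$x_{j;t'}=x_{i;t}$. Conversely, suppose that $x_{j;t'}=x_{i;t}$, and take
$\lambda=1$ on~$T$. Then $x_\lambda(\gamma_{j;t'})=1$, so
Lemma~\ref{lem:lengths}(c) gives $\gamma_{j;t'}=\gamma_{k;t}$ for
some~$k$. By the direction already proved, $x_{k;t}=x_{j;t'}=x_{i;t}$, and
so $k=i$. This proves~\eqref{eq:claim}.

We return to an arbitrary semifield. By~\eqref{eq:claim}, the rule
$x[\gamma_{i;t}]=x_{i;t}$ defines an isomorphism from $\Delta$ to the
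cluster complex. Flips correspond to mutations by construction. It remains
to show that if $D_t$ and $D_{t'}$ are equal as sets, then $\Sigma_t$ and
$\Sigma_{t'}$ agree up to relabeling. Their clusters and matrices do
agree. To compare the coefficients, let
$\gamma=\gamma_{k;t}=\gamma_{l;t'}$, and let $\gamma'$ be its flip. In
both seeds, the exchange relation for $x[\gamma]$ expresses
$x[\gamma]\,x[\gamma']$ as a combination of the same two monomials. If
column $k$ of $B_t$ is nonzero, these monomials are different, so the
coefficients agree.

If column $k$ is zero, it is zero throughout $\TT_n$. Then mutations in
other directions neither use nor change $x_k$ and~$p_k^\pm$, while $\mu_k$
interchanges $x_k$ with $(p_k^++p_k^-)/x_k$ and swaps $p_k^+$
with~$p_k^-$. Thus $x_{l;t'}=x_{k;t}$ forces $l=k$, with an even number of
steps $\mu_k$ between $t$ and~$t'$. Again the coefficients agree. \qed

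\begin{remark}
The function $x_\lambda$ is defined on all tagged arcs at once, so we
never need to know the cycles in the graph of flips. This is why closed
surfaces with two punctures require no separate treatment.
\end{remark}

\end{document}
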